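\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\title{Chemical Distance in Anisotropic Long-Range Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the graph distance in long-range percolation on $\Z^d$ when the long edges are not spread over all directions. In the basic example they are parallel to the coordinate axes, and an edge of length $n$ in direction $i$ is open with probability of order $n^{-(1+\alpha_i)}$.

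We first prove that distances are polylogarithmic if and only if $\sum_i 1/\alpha_i>1$. In that case the distance from the origin to $x$ is almost surely of order
\[
(\log|x|)^{\Delta},\qquad\text{where}\qquad \sum_{i=1}^d\frac{1}{(1+\alpha_i)^{\Delta/(\Delta-1)}-1}=1 .
\]
For $d\ge2$ and equal $\alpha_i$, this exponent is strictly larger than Biskup's exponent for the isotropic kernel with the same tail. When $\sum_i1/\alpha_i<1$, we find the polynomial growth exponent of balls in each direction.

Finally, we consider kernels given by the L\'evy measure of an arbitrary non-degenerate symmetric $\alpha$-stable law. Distances are then polylogarithmic exactly when $\alpha<d$, and in this range the isotropic kernel gives the smallest exponent and the axis-parallel kernel the largest.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
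\section{Introduction}

In \textbf{long-range percolation} on $\Z^d$, each pair $\{x,y\}$ is joined by an \textbf{open} edge with probability $p(y-x)$, independently of all other pairs. The function $p$ is called the \textbf{kernel}. We always assume that $p(x)=p(-x)$, that there are no loops and, as in \cite{Bis11,BK}, that all nearest-neighbor edges are open. The \textbf{chemical distance} $D(x,y)$ is the least number of edges on an open path from $x$ to $y$. It counts the generations that an epidemic needs to get from $x$ to $y$, and Benjamini and Berger \cite{BB} used it to quantify the small-world effect.

The scaling of $D$ is well understood for \textbf{isotropic} kernels, by which we mean $p(x)\asymp|x|^{-(d+\alpha)}$. For $0<\alpha<d$, Biskup \cite{Bis04} proved that $D(x,y)$ grows like a power of $\log|x-y|$, with exponent
\begin{equation}\label{eq:biskup}
\Delta_1:=\frac{\log 2}{\log\big(2d/(d+\alpha)\big)} .
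\end{equation}
The same exponent governs the diameter of a box \cite{Bis11} and long-range first-passage percolation \cite{CD}, and it reappears in the upper bounds of \cite{CDK} for a model with vertex weights. It comes from a binary hierarchy: one long edge joins a neighborhood of $x$ to a neighborhood of $y$, and two smaller gaps remain.

This picture requires long edges in every direction, and many natural kernels do not have them. The \textbf{axis-parallel} model, in which a long edge changes only one coordinate, is the classical setting of the truncation problem \cite{SSV,ELV,CL}. Its kernel is the jump kernel of a stable process with independent coordinates \cite{BC,KKK}. Here two small neighborhoods in general position are not joined by any edge, so the binary hierarchy does not exist. Two questions arise. When are distances still polylogarithmic? And is the exponent \eqref{eq:biskup} universal, that is, determined by the dimension and the tail of the edge lengths? We know of no earlier result or prediction for the exponent of any kernel of this kind.

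This paper answers both questions. We find the exact order of the distance throughout the polylogarithmic phase of the axis-parallel model, with an arbitrary tail exponent in each direction. The answer shows that \eqref{eq:biskup} is not universal. We then determine the smallest and the largest exponent among all kernels of $\alpha$-stable type.

\vspace{2mm}
\textbf{Notation.}
\begin{itemize}
\item[-] We write $o$ for the origin, $|x|$ for the $\ell^\infty$-norm, and $\Lambda_L:=\{x\in\Z^d:|x|\le L\}$.
\item[-] $\cB(n):=\{x:D(o,x)\le n\}$ is the intrinsic ball. For $Q\subseteq\Z^d$, $D_Q$ is the distance in the open subgraph induced on $Q$.
\item[-] We fix a decomposition $\Z^d=\Z^{d_1}\times\dots\times\Z^{d_m}$ into \textbf{blocks}, and write $x=(x_1,\dots,x_m)$ with $x_i\in\Z^{d_i}$. The main case is $m=d$ and $d_i=1$.
\item[-] Vectors in $\R^m$ are compared coordinatewise, and $\langle a\rangle:=a_1+\dots+a_m$.
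\item[-] $c$ and $C$ are positive constants that depend only on the kernel and may change between occurrences. We write $f\asymp g$ if $cg\le f\le Cg$.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results}

\subsection{Kernels with a Product Structure}

Fix $\alpha_1,\dots,\alpha_m>0$ and $K\ge1$. We consider kernels satisfying the pointwise lower bound
\begin{equation}\label{eq:L}
p(x)\ge K^{-1}|x_i|^{-(d_i+\alpha_i)}\qquad\text{if $x_i$ is the only non-zero block of $x$}, \tag{L}
\end{equation}
and the tail bound
\begin{equation}\label{eq:U}
\sum_{x:\ \max(|x_j|,1)\ge r_j\text{ for all }j}p(x)\le K\prod_{j=1}^m r_j^{-\alpha_j}\qquad\text{for all } r\in[1,\infty)^m. \tag{U}
\end{equation}
Both hold for the axis-parallel kernel, which is of the order given in \eqref{eq:L} and vanishes when two blocks are non-zero. They also hold for the separable kernel $\prod_j\max(|x_j|,1)^{-(d_j+\alpha_j)}$, and for every kernel between these two. Set
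\[
s_i:=1+\frac{\alpha_i}{d_i},\qquad \kappa:=\sum_{i=1}^m\frac{d_i}{\alpha_i}.
\]
When $\kappa>1$, define $q>1$ and $\Delta>1$ by
\begin{equation}\label{eq:q}
\sum_{i=1}^m\frac1{s_i^{\,q}-1}=1,\qquad \frac1q+\frac1\Delta=1 .
\end{equation}
The solution exists and is unique, because the sum decreases from $\kappa$ to $0$ as $q$ runs over $[1,\infty)$.

\begin{theorem}\label{thm:polylog}
Assume \eqref{eq:L}, \eqref{eq:U} and $\kappa>1$. There are constants $c,C$ such that almost surely, for all sufficiently large $|x|$, $L$ and $n$,
\begin{enumerate}
\item $c(\log|x|)^\Delta\le D(o,x)\le C(\log|x|)^\Delta$;
\item $c(\log L)^\Delta\le \max_{y,y'\in\Lambda_L}D(y,y')\le C(\log L)^\Delta$;
\item $c\,n^{1/\Delta}\le\log|\cB(n)|\le C\,n^{1/\Delta}$.
\end{enumerate}
\end{theorem}

If all blocks have dimension $d/m$ and the same tail exponent $\alpha<d$, then $\Delta$ equals
\begin{equation}\label{eq:Deltam}
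\Delta_m:=\frac{\log(m+1)}{\log\big((m+1)/(1+m\alpha/d)\big)} .
\end{equation}
For $m=1$ this is Biskup's exponent. The new case is $m\ge2$, where $\Delta_m>\Delta_1$ (Lemma~\ref{lem:exponents}). For instance, $d=2$ and $\alpha=1$ give $\Delta_1\approx2.41$ and $\Delta_2\approx2.71$.

We make two remarks on the theorem. First, the directions cooperate. In the planar axis-parallel model with $\alpha_1=\alpha_2=3/2$, distances within a single row or column are linear, yet distances in the plane are polylogarithmic. Second, shortest paths may have to go far from their endpoints. Suppose that $\kappa>1$ but $\alpha_j>d$ for some $j$, and let $d/\alpha_j<u<1$. By \eqref{eq:U}, with high probability no open edge meeting $\Lambda_L$ changes block $j$ by more than $L^u$. The graph induced on $\Lambda_L$ then has diameter at least $L^{1-u}$, in contrast with part 2.

Here is the heuristic behind \eqref{eq:q}. Put $w_i=(s_i^q-1)^{-1}$ and $\gamma_i=s_i^{1-q}$. Say that a rectangle has scale $z$ if its $j$-th factor has volume $2^{w_jz}$ for every $j$, and let $\mathcal T(z)$ be the cost of connecting two of its points. Suppose that our position differs from the target at scale $z$ in block $i$. By searching a rectangle of scale $\gamma_iz$ around us, we find an edge that reduces this error to scale $\gamma_iz$. Repeating this in every block suggests
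\begin{equation}\label{eq:heuristic}
\mathcal T(z)\approx\sum_{i=1}^m\sum_{k\ge1}\mathcal T(\gamma_i^kz),
\end{equation}
and \eqref{eq:q} says that $z^\Delta$ solves this equation. Each search disturbs the other blocks, so the searches must be made in decreasing order of scale. Section~\ref{sec:upper} carries out this construction, which takes the place of the binary hierarchy of \cite{Bis04,BL}.

The lower bound, in Section~\ref{sec:lower}, starts from the method of Trapman \cite{Tra} as refined by Biskup \cite{Bis11}: cut a path at a long edge and apply the van den Berg--Kesten inequality. In our setting a path has a longest jump in each block, and the recursion must keep track of all of them. We close it on an $m$-parameter family of tail bounds, by interpolating within that family.

For isotropic kernels with $\alpha>0$, the known regimes are the following.
\begin{itemize}
\item[1.] $\alpha<d$: typical distances are of order $(\log|x|)^{\Delta_1}$ \cite{Bis04,BL}, with a prefactor that can oscillate \cite{BK};
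\item[2.] $\alpha=d$: for the self-similar kernel, they grow like a power $|x|^\theta$ with $0<\theta<1$ \cite{DS,Bau1};
\item[3.] $\alpha>d$: they grow linearly \cite{Ber,Bau2}.
\end{itemize}
These correspond to $\kappa>1$, $\kappa=1$ and $\kappa<1$. With several blocks, the last regime need not be linear. For $\kappa<1$, let $V$ be the solution of
\begin{equation}\label{eq:V}
V=F(V),\qquad\text{where}\qquad F(u):=\sum_{j=1}^m d_j\max(1,u/\alpha_j).
\end{equation}
It is unique because $F$ has slope at most $\kappa$. Put $\rho_j:=\max(1,V/\alpha_j)$.

\begin{theorem}\label{thm:poly}
\leavevmode
\begin{enumerate}
\item Assume \eqref{eq:U} and $\kappa\le1$. Then for every $a>0$, almost surely $D(o,x)/(\log|x|)^a\to\infty$ as $|x|\to\infty$.
\item Assume \eqref{eq:L}, \eqref{eq:U} and $\kappa<1$. Then for every $\eps\in(0,1)$, almost surely, for all large $n$,
\[
\{x:|x_j|\le n^{\rho_j-\eps}\text{ for all }j\}\subseteq\cB(n)\subseteq\{x:|x_j|\le n^{\rho_j+\eps}\text{ for all }j\}.
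\]
In particular $|\cB(n)|=n^{V+o(1)}$.
\end{enumerate}
\end{theorem}

Thus distances are polylogarithmic if and only if $\kappa>1$. We do not determine their order at $\kappa=1$. The isotropic case suggests the following.

\begin{conjecture}
For the axis-parallel kernel with $\kappa=1$ there is $\theta>0$ such that almost surely $D(o,x)\ge|x|^\theta$ for all large $|x|$.
\end{conjecture}

\subsection{Kernels of Stable Type}

Let $\sigma$ be a finite symmetric measure on the Euclidean unit sphere whose support spans $\R^d$. The L\'evy measure of the $\alpha$-stable law with \textbf{spectral measure} $\sigma$ is
\[
\nu(A):=\int\!\!\int_0^\infty\mathbf 1_A(ru)\,r^{-1-\alpha}\,dr\,\sigma(du).
\]
We use this definition for every $\alpha>0$. Let $[z]\in\Z^d$ be obtained by rounding each coordinate of $z\in\R^d$ to the nearest integer, with ties broken towards $0$. A kernel is of \textbf{$\alpha$-stable type} if, for some such $\sigma$, we have $p(x)\asymp\nu(\{z:[z]=x\})$ for all $x$ other than $o$ and its neighbors. No regularity of $\sigma$ is required.

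\begin{theorem}\label{thm:stable}
Let $p$ be of $\alpha$-stable type.
\begin{enumerate}
\item If $\alpha<d$, then almost surely $D(o,x)\ge c(\log|x|)^{\Delta_1}$ for all large $|x|$, and
\[
\E\,D(o,x)\le C(\log|x|)^{\Delta_d}\quad\text{for }|x|\ge2,\qquad \Delta_d=\frac{\log(d+1)}{\log\big((d+1)/(1+\alpha)\big)} .
\]
Both exponents are optimal. Indeed, for each divisor $m$ of $d$ there is a kernel of $\alpha$-stable type for which $D(o,x)$ is almost surely of order $(\log|x|)^{\Delta_m}$.
\item If $\alpha\ge d$, then almost surely $D(o,x)$ grows faster than every power of $\log|x|$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:stable}. We do not claim that an exponent exists for every $\sigma$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{The Exponents}

When $\kappa>1$ we use throughout the notation
\[
w_i:=\frac1{s_i^q-1},\qquad\gamma_i:=s_i^{1-q}\in(0,1),\qquad \bar s:=\max_i s_i .
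\]
Since $(q-1)\Delta=q$, equation \eqref{eq:q} gives
\begin{equation}\label{eq:identities}
\sum_iw_i=1,\qquad 1+w_i=w_is_i^q,\qquad(1+w_i)\gamma_i=w_is_i,\qquad\gamma_i^\Delta=s_i^{-q}.
\end{equation}

\begin{lemma}\label{lem:exponents}
Let $\kappa>1$. Then
\begin{itemize}
\item[(i)] $q\le\kappa$;
\item[(ii)] $\gamma_i+\dfrac1{\Delta(1+w_i)}<1$ for every $i$.
\end{itemize}
Moreover, if $0<\alpha<d$ and $m\ge2$, then $\Delta_m>\Delta_1$.
\end{lemma}

\begin{proof}
Bernoulli's inequality gives $s_i^q-1\ge q(s_i-1)$, so \eqref{eq:q} implies $1\le\kappa/q$. It also gives $(1+w_i)^{-1}=1-\gamma_i^\Delta<\Delta(1-\gamma_i)$, which is (ii).

For the last claim, note that $1-1/\Delta_m=\log(1+m\alpha/d)/\log(1+m)$. Let $b=1-1/\Delta_1\in(0,1)$. The function $u\mapsto(1+u)^b-1-u\alpha/d$ is strictly concave and vanishes at $0$ and $1$. It is therefore negative at $u=m$, that is, $1-1/\Delta_m>b$.
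\end{proof}

\subsection{Rectangles and Disjoint Occurrence}

For $a\in[0,\infty)^m$, the \textbf{rectangle of shape} $a$ is
\[
Q(a):=\prod_{j=1}^m\{0,\dots,R_j-1\}^{d_j},\qquad R_j:=2^{\lfloor a_j/d_j\rfloor}.
\]
Its $j$-th factor has between $2^{a_j-d_j}$ and $2^{a_j}$ points. If $a'\le a$, then $Q(a)$ is partitioned in the usual dyadic way into translates of $Q(a')$, which we call \textbf{tiles} of shape $a'$.

We use the van den Berg--Kesten (BK) inequality \cite{BKineq} in the following form. Let each of the events $E_1,\dots,E_k$ assert that some path in a given family of finite paths is open. Then the probability that they all occur on pairwise edge-disjoint paths is at most $\prod_i\P(E_i)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Upper Bounds on the Chemical Distance}\label{sec:upper}

In this section we assume only \eqref{eq:L}. Section~\ref{sec:step} proves an inequality describing the effect of one long edge. We iterate it for $\kappa>1$ in Section~\ref{sec:upperI} and for $\kappa<1$ in Section~\ref{sec:upperII}.

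\subsection{Correcting One Block}\label{sec:step}

Given parameters $t,\lambda>0$, define the \textbf{cost} of the shape $a$ by
\[
T(a):=\frac1\lambda\log\max_{x,y\in Q(a)}\E\exp\Big(\lambda\min\big(D_{Q(a)}(x,y),t\big)\Big).
\]
Since nearest-neighbor edges are open, $T(a)$ lies between $0$ and the $\ell^1$-diameter of $Q(a)$, which is at most $2^{\langle a\rangle}$. If $x$ and $y$ lie in a translate of $Q(a)$, Markov's inequality gives
\begin{equation}\label{eq:markov}
\P\big(D(x,y)\ge t\big)\le e^{\lambda(T(a)-t)}.
\end{equation}
Let $c_0:=4^{-d}/K$.

\begin{lemma}\label{lem:step}
Let $0\le a'\le a$, fix a block $i$, and let $a''$ be obtained from $a$ by replacing $a_i$ with $a_i'$. If
\begin{equation}\label{eq:stepcond}
N:=c_0\,2^{\langle a'\rangle+a_i'-s_ia_i}\ \ge\ \lambda\min(t,2^{a_i})+a_i,
\end{equation}
then $T(a)\le T(a')+T(a'')+2$.
\end{lemma}

\begin{proof}
Let $x,y\in Q:=Q(a)$ and $H:=\exp\big(\lambda(T(a')+T(a'')+1)\big)$. We must show that $X:=\exp(\lambda\min(D_Q(x,y),t))$ has mean at most $e^\lambda H$.

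Let $Q'$ be the tile of shape $a'$ containing $x$, and $Q''$ the tile of shape $a''$ containing $y$. Their $i$-th factors are equal or disjoint. If they are equal, then $x\in Q''$ and $D_Q(x,y)\le D_{Q''}(x,y)$, so $\E X\le H$.

Suppose that they are disjoint. Then the edges inside $Q'$, the edges inside $Q''$, and the edges between $Q'$ and $Q''$ form three independent families. Call $(u,v)\in Q'\times Q''$ \emph{aligned} if $u_j=v_j$ for all $j\ne i$. Since $Q''$ has the same factors as $Q$ outside block $i$, there are at least $4^{-d}2^{\langle a'\rangle+a_i'}$ aligned pairs. By \eqref{eq:L}, each is open with probability at least $K^{-1}R_i^{-d_is_i}\ge K^{-1}2^{-s_ia_i}$. Hence all of them are closed with probability at most $e^{-N}$.

Condition on the edges between $Q'$ and $Q''$. If an aligned pair $(u,v)$ is open, then
\[
D_Q(x,y)\le D_{Q'}(x,u)+1+D_{Q''}(v,y),
\]
and the conditional mean of $X$ is at most $H$. Otherwise, walk along nearest-neighbor edges from $x$ to the point $x'\in Q''$ obtained by replacing $x_i$ with $y_i$. This takes at most $d_i(R_i-1)\le2^{a_i}$ steps. So $D_Q(x,y)\le2^{a_i}+D_{Q''}(x',y)$, and the conditional mean of $X$ is at most $e^{\lambda M}H$, where $M:=\min(t,2^{a_i})$. By \eqref{eq:stepcond},
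\[
\frac{\E X}H\le1+e^{-N}(e^{\lambda M}-1)\le1+\lambda Me^{\lambda M-N}\le1+\lambda2^{a_i}e^{-a_i}\le e^\lambda.\qedhere
\]
\end{proof}

\subsection{Case I: $\kappa>1$}\label{sec:upperI}

\begin{proposition}\label{prop:upper}
Assume \eqref{eq:L} and $\kappa>1$. There is a constant $C$ such that for all $L\ge2$, $|x-y|\le L$ and $t\ge C(\log L)^\Delta$,
\[
\P\big(D(x,y)\ge t\big)\le\exp\big(-\tfrac12t^{1/\Delta}\big).
\]
\end{proposition}

Take $t=(C'\log L)^\Delta$ with $C'$ large. A union bound and the Borel--Cantelli lemma then show that almost surely
\begin{equation}\label{eq:diam}
\max_{x,y\in\Lambda_L}D(x,y)\le C(\log L)^\Delta\qquad\text{for all large }L.
\end{equation}

To prove the proposition, fix $t\ge2$ and put $\lambda:=t^{-1/q}$ and $\tau:=\log_2t$. A search at scale exactly $\gamma_iz$ would find the required edge only with constant probability. We therefore search at the slightly larger scale
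\[
g_i(z):=\gamma_iz+\frac{\psi(z)}{1+w_i},\qquad\text{where}\quad\psi(z):=\psi_0(z)+\sqrt z,\quad\psi_0(z):=\frac1\Delta\min\Big(\tau,\ z,\ \frac{qz^2}\tau\Big).
\]
The next lemma says that this enlargement is sufficient, and that its total effect is a constant factor.

\begin{lemma}\label{lem:scales}
There are $z_0\ge1$, $\bar\gamma<1$ and $c>0$, none depending on $t$, and a function $h$ on $(0,\infty)$, such that for all $z\ge z_0$ and all $i$:
\begin{itemize}
\item[(a)] $\gamma_iz\le g_i(z)\le\bar\gamma z$;
\item[(b)] $c_02^{\psi(z)}\ge\lambda\min(t,2^z)+z$;
\item[(c)] $cz^\Delta\le h(z)\le z^\Delta$ and $(1+w_i)\,h(g_i(z))\le w_i\,h(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from $\psi_0(z)\le z/\Delta$ and Lemma~\ref{lem:exponents}(ii), once $z_0$ is large.

For (b), we have $\lambda\min(t,2^z)=2^{\min(\tau,z)-\tau/q}$. If $z\le\tau/q$, the exponent is at most $0$. If $z\ge\tau/q$, it is at most $(1-1/q)\min(\tau,z)=\psi_0(z)$. In both cases $\lambda\min(t,2^z)\le2^{\psi_0(z)}$. So (b) holds as soon as $c_02^{\sqrt z}\ge1+z$.

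For (c), let $A:=\Delta/\big((1-\bar\gamma)\min_j\gamma_j\big)$ and
\[
h(z):=z^\Delta\exp\Big(-A\int_z^\infty\frac{\psi(u)}{u^2}\,du\Big).
\]
Splitting the integral at $\tau$ shows that $\int_0^\infty\psi_0(u)u^{-2}\,du\le(q+1)/\Delta$. This gives $h(z)\ge cz^\Delta$ for $z\ge1$, uniformly in $t$. Since $\psi(u)/u^2$ is non-increasing, (a) yields
\[
\log\frac{h(g_i(z))}{\gamma_i^\Delta h(z)}=\Delta\log\frac{g_i(z)}{\gamma_iz}-A\int_{g_i(z)}^z\frac{\psi(u)}{u^2}\,du\le\frac{\Delta\psi(z)}{\gamma_iz}-A(1-\bar\gamma)\frac{\psi(z)}z\le0 .
\]
Finally, $\gamma_i^\Delta=w_i/(1+w_i)$ by \eqref{eq:identities}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Call $\mathbf z=(z_1,\dots,z_m)\in[z_0,\infty)^m$ \textbf{admissible} if
\[
\max_ig_i(z_i)\le\min_jz_j,
\]
and let $a(\mathbf z):=(w_1z_1,\dots,w_mz_m)$. Here $z_j$ is the scale of the remaining error in block $j$. Admissibility ensures that the next search does not increase any of these scales. By Lemma~\ref{lem:scales}(a), constant vectors in $[z_0,\infty)^m$ are admissible.

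We claim that there is $C_1$, not depending on $t$, such that every admissible $\mathbf z$ satisfies
\begin{equation}\label{eq:claim}
T(a(\mathbf z))+2\le C_1\sum_jw_jh(z_j).
\end{equation}
Let $z_*:=z_0/\min_j\gamma_j$. If $\max_jz_j\le z_*$, the left side is at most $2^{z_*}+2$ and the sum on the right is at least $c$. We choose $C_1$ so that \eqref{eq:claim} holds in this case.

Otherwise, choose $i$ maximizing $g_i(z_i)$, and put $\zeta:=g_i(z_i)$. Then $z_0\le\zeta\le\min_jz_j$. Let $\mathbf z':=(\zeta,\dots,\zeta)$, and let $\mathbf z''$ be $\mathbf z$ with $z_i$ replaced by $\zeta$. The vector $\mathbf z'$ is admissible. So is $\mathbf z''$: its smallest entry is $\zeta$, we have $g_i(\zeta)\le\zeta$, and $g_j(z_j)\le\zeta$ for $j\ne i$ by the choice of $i$. Both $\langle\mathbf z'\rangle$ and $\langle\mathbf z''\rangle$ are at most $\langle\mathbf z\rangle-(1-\bar\gamma)z_0$. By induction on $\lfloor\langle\mathbf z\rangle/((1-\bar\gamma)z_0)\rfloor$, we may thus assume \eqref{eq:claim} for $\mathbf z'$ and $\mathbf z''$.

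We apply Lemma~\ref{lem:step} with $a=a(\mathbf z)$, $a'=a(\mathbf z')$ and $a''=a(\mathbf z'')$. By \eqref{eq:identities},
\[
\langle a'\rangle+a_i'-s_ia_i=(1+w_i)\zeta-s_iw_iz_i=(1+w_i)(\zeta-\gamma_iz_i)=\psi(z_i).
\]
As $a_i\le z_i$, condition \eqref{eq:stepcond} follows from Lemma~\ref{lem:scales}(b). Therefore
\[
T(a)+2\le\big(T(a')+2\big)+\big(T(a'')+2\big)\le C_1\Big((1+w_i)h(\zeta)+\sum_{j\ne i}w_jh(z_j)\Big),
\]
and Lemma~\ref{lem:scales}(c) completes the proof of \eqref{eq:claim}.

If $|x-y|\le L$, then $x$ and $y$ lie in a translate of $Q(a(z,\dots,z))$ for some $z$ with $z_0\le z\le C\log L$. By \eqref{eq:claim}, this shape has cost at most $C_1z^\Delta$. For $t\ge2C_1z^\Delta$, inequality \eqref{eq:markov} gives $\P(D(x,y)\ge t)\le e^{-\lambda t/2}$, and $\lambda t=t^{1/\Delta}$.
\end{proof}

\subsection{Case II: $\kappa<1$}\label{sec:upperII}

\begin{proof}[Proof of the first inclusion in Theorem~\ref{thm:poly}(2)]
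Take $t=n\log n$ and $\lambda=(\log n)/n$. Call $b\in[0,\infty)^m$ \textbf{attainable} if $T(b\log_2n)=O(n)$ as $n\to\infty$. The vector $(d_1,\dots,d_m)$ is attainable, because the corresponding rectangle has sides at most $n$.

Let $b$ be attainable and suppose that $\langle b\rangle>(s_i-1)b_i$. Define $\tilde b$ by replacing $b_i$ with
\[
\tilde b_i:=b_i+\frac{\langle b\rangle-(s_i-1)b_i}{2s_i}.
\]
Then $s_i\tilde b_i<\langle b\rangle+b_i$. Apply Lemma~\ref{lem:step} with $a=\tilde b\log_2n$ and $a'=a''=b\log_2n$. The left side of \eqref{eq:stepcond} grows like a positive power of $n$, while the right side is $O(\log^2n)$. Hence $\tilde b$ is attainable.

Starting from $(d_1,\dots,d_m)$, run cyclically through the blocks and perform this update whenever it is allowed. Let $b^*:=(d_1\rho_1,\dots,d_m\rho_m)$, so that $\langle b^*\rangle=V\le(s_i-1)b_i^*$ for all $i$. If $b\le b^*$, then $s_i\tilde b_i<\langle b^*\rangle+b_i^*\le s_ib_i^*$. The iterates therefore increase to a limit $b^\infty\le b^*$. The limit satisfies $\langle b^\infty\rangle\le(s_i-1)b_i^\infty$ and $b^\infty_i\ge d_i$ for all $i$. Summing over $i$ gives $\langle b^\infty\rangle\ge F(\langle b^\infty\rangle)$. Since $u-F(u)$ is strictly increasing, $\langle b^\infty\rangle\ge V$, and so $b^\infty=b^*$.

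We may thus fix an attainable $b$ with $b_j/d_j>\rho_j-\eps/2$ for all $j$. Suppose that $n$ is large and $|x_j|\le n^{\rho_j-\eps/2}$ for all $j$. Then \eqref{eq:markov} gives
\[
\P\big(D(o,x)\ge n\log n\big)\le\exp\big(O(\log n)-\log^2n\big).
\]
By the Borel--Cantelli lemma, almost surely all such $x$ belong to $\cB(n\log n)$ once $n$ is large. Replacing $n$ by $\lfloor n/\log n\rfloor$ gives the inclusion.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower Bounds on the Chemical Distance}\label{sec:lower}

In this section the estimates use only \eqref{eq:U}.

\subsection{Case I: $\kappa>1$}

\begin{proposition}\label{prop:lower}
Assume \eqref{eq:U} and $\kappa>1$. There is a constant $C$ such that almost surely $\cB(n)\subseteq\Lambda_{\exp(Cn^{1/\Delta})}$ for all large $n$. In particular, $D(o,x)\ge c(\log|x|)^\Delta$ for all large $|x|$.
\end{proposition}

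\begin{proof}[Proof of Theorems~\ref{thm:polylog} and \ref{thm:poly}(1) using Proposition~\ref{prop:lower}]
The proposition gives the lower bounds in parts 1 and 2 of Theorem~\ref{thm:polylog}, and the upper bound in part 3. The other three bounds follow from \eqref{eq:diam}.

Now let $\kappa\le1$ and $0<u<\kappa$. Then \eqref{eq:U} remains true if every $\alpha_j$ is replaced by $u\alpha_j$, and this replaces $\kappa$ by $\kappa/u>1$. By Lemma~\ref{lem:exponents}(i), the corresponding exponent $\Delta$ tends to infinity as $u\uparrow\kappa$. So Theorem~\ref{thm:poly}(1) also follows from the proposition.
\end{proof}

For $x\in\Z^d$ let $v_j(x):=\max(|x_j|,1)^{d_j}$ and $v(x):=(v_1(x),\dots,v_m(x))$. Then \eqref{eq:U} reads
\begin{equation}\label{eq:Uv}
\sum_{x:\,v(x)\ge r}p(x)\le K\prod_jr_j^{1-s_j},\qquad r\in[1,\infty)^m.
\end{equation}
For a path $\pi$, let $v_j(\pi)$ be the maximum of $v_j$ over its steps, with $v_j(\pi)=1$ if it has no steps. Different coordinates of $v(\pi)$ may be attained at different steps. Let $U_n(r)$ be the expected number of vertices that are joined to $o$ by an open self-avoiding path $\pi$ with at most $n$ steps and $v(\pi)\ge r$.

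Put $\beta:=1/\Delta$. For a constant $A$ to be chosen, and for $\theta\in\Theta:=\prod_j[1,s_j]$, define
\[
f(n):=A\big(n^\beta-\tfrac12n^{\beta/2}\big),\qquad\|\theta\|:=\Big(\sum_jw_j\theta_j^q\Big)^{1/q}\in[1,\bar s].
\]
The function $f$ is non-negative and increasing on the non-negative integers. Its second term absorbs polynomial losses, as the polynomial prefactor does in \cite[Lemma 3.4]{Bis11}.

\begin{proposition}\label{prop:family}
Assume \eqref{eq:U} and $\kappa>1$. If $A$ is large enough, then for all $n\ge0$, $\theta\in\Theta$ and $r\in[1,\infty)^m$,
\begin{equation}\label{eq:family}
U_n(r)\le e^{\|\theta\|f(n)}\prod_jr_j^{1-\theta_j}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:lower} using Proposition~\ref{prop:family}]
Let $R\ge n$. If $\cB(n)\not\subseteq\Lambda_R$, then some open self-avoiding path from $o$ with at most $n$ steps has $v_i(\pi)\ge(R/n)^{d_i}$ for some $i$. Taking $\theta=(s_1,\dots,s_m)$ in \eqref{eq:family}, we get
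\[
\P\big(\cB(n)\not\subseteq\Lambda_R\big)\le e^{\bar sAn^\beta}\sum_i(R/n)^{-\alpha_i}.
\]
This is summable in $n$ for $R=\exp(Cn^\beta)$ with $C$ large, and the Borel--Cantelli lemma applies.
\end{proof}

The proof of Proposition~\ref{prop:family} needs two lemmas. For $S\subseteq\{1,\dots,m\}$ and $r\in\R^m$, let $r^S$ be obtained from $r$ by setting the coordinates outside $S$ equal to $1$.

\begin{lemma}\label{lem:split}
For every $n\ge1$, $r\in[1,\infty)^m$ and block $i$,
\[
U_n(r)\le2K\sum_{k=0}^{n-1}\ \sum_{(S,E,S')}U_k(r^S)\,U_{n-1-k}(r^{S'})\prod_{j\in E}r_j^{1-s_j},
\]
where $(S,E,S')$ runs over the partitions of $\{1,\dots,m\}$ into three labeled sets with $i\in E$. The sets $S$ and $S'$ may be empty.
\end{lemma}

\begin{proof}
Consider a path from $o$ to $y$ as in the definition of $U_n(r)$, with at least one step. It has a step $(u,u')$ with $v_i(u'-u)\ge r_i$; say that $k$ steps precede it. This cuts the path into an initial part, one edge and a final part. For each $j\ne i$, at least one of these three pieces has $v_j\ge r_j$, and we place $j$ in $S$, $E$ or $S'$ accordingly.

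The three pieces are edge-disjoint. Apply the BK inequality, and then sum over $y$, $u'$ and $u$ in this order. By translation invariance and \eqref{eq:Uv}, the three sums contribute at most $U_{n-1-k}(r^{S'})$, $K\prod_{j\in E}r_j^{1-s_j}$ and $U_k(r^S)$.

The path with no steps contributes $1$, and only when $r=(1,\dots,1)$. In that case the double sum is at least $1$, so the factor $2$ accounts for it.
\end{proof}

\begin{lemma}\label{lem:holder}
There is $c_1>0$, not depending on $A$, such that for all $u,u'\in[1,\bar s]$ and all integers $k,l\ge0$ and $n\ge1$ with $k+l\le n$,
\[
uf(k)+u'f(l)\le\big(u^q+(u')^q\big)^{1/q}f(n)-c_1An^{\beta/2}.
\]
\end{lemma}

\begin{proof}
By monotonicity we may assume $k+l=n$. Put $y=k/n$, $W=(u^q+(u')^q)^{1/q}$, and
\[
X=uy^\beta+u'(1-y)^\beta,\qquad Y=uy^{\beta/2}+u'(1-y)^{\beta/2}.
\]
H\"older's inequality with exponents $q$ and $\Delta$ gives $X\le W$. Since $n^\beta\ge n^{\beta/2}$,
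\begin{align*}
Wf(n)-uf(k)-u'f(l)&=An^\beta(W-X)-\tfrac12An^{\beta/2}(W-Y)\\
&\ge\tfrac12An^{\beta/2}\big[(W-X)+(Y-X)\big].
\end{align*}
Both terms in the bracket are non-negative. The second is positive if $0<y<1$, and the first is positive if $y\in\{0,1\}$. The bracket is continuous in $(u,u',y)\in[1,\bar s]^2\times[0,1]$, so it is bounded below by a positive constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:family}]
We use induction on $n$. No constant below depends on $A$. The case $n=0$ holds because $U_0(r)=1$ for $r=(1,\dots,1)$ and $U_0(r)=0$ otherwise. Let $n\ge1$ and assume \eqref{eq:family} for all smaller values of $n$.

\emph{Step 1: the case where $\theta_i=s_i$ for some $i$.} We apply Lemma~\ref{lem:split} with this $i$. We bound $U_k(r^S)$ by the induction hypothesis with parameter $\theta^S$, and $U_{n-1-k}(r^{S'})$ with parameter $\theta^{S'}$. Since $\theta_j\le s_j$, each term of the double sum is at most
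\[
\exp\Big(\|\theta^S\|f(k)+\|\theta^{S'}\|f(n-1-k)\Big)\prod_jr_j^{1-\theta_j}.
\]
The sets $S$ and $S'$ are disjoint and do not contain $i$, and $\theta_j\ge1$ for all $j$. Hence
\[
\|\theta^S\|^q+\|\theta^{S'}\|^q\le\sum_{j\ne i}w_j(\theta_j^q+1)+2w_i=\sum_{j\ne i}w_j\theta_j^q+(1+w_i)=\|\theta\|^q .
\]
The two equalities use $\sum_jw_j=1$ and $1+w_i=w_is_i^q$; this is where \eqref{eq:q} enters. Lemma~\ref{lem:holder} now gives, for all $r$,
\begin{equation}\label{eq:boundary}
U_n(r)\le Cn\exp\big(\|\theta\|f(n)-c_1An^{\beta/2}\big)\prod_jr_j^{1-\theta_j}.
\end{equation}

\emph{Step 2: general $\theta\in\Theta$.} Let $\eps_0:=\min\{1,\ c_1/(2\bar s^2),\ \min_j(s_j-1)\}$ and $\eps:=\eps_0/n$. Define
\[
\tilde\theta_j:=\max(\theta_j,1+\eps),\qquad\mu:=\max_j\frac{\tilde\theta_j}{s_j}\in[1/\bar s,1],\qquad\theta^*:=\tilde\theta/\mu .
\]
Then $\theta^*\in\Theta$ and $\theta_i^*=s_i$ for some $i$, so \eqref{eq:boundary} holds for $\theta^*$.

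Every path with $v(\pi)\ge r$ satisfies $\hat r_j\le v_j(\pi)<2\hat r_j$ for all $j$, for a unique vector $\hat r=(2^{k_1}r_1,\dots,2^{k_m}r_m)$ with integers $k_j\ge0$. Let $N(\hat r)$ be the expected number of endpoints of open self-avoiding paths from $o$ that have at most $n$ steps and belong to this class. Then $U_n(r)\le\sum_{\hat r}N(\hat r)$.

We have two bounds on $N(\hat r)$. The first is $N(\hat r)\le U_n(\hat r)$, which we estimate by \eqref{eq:boundary} with $\theta^*$. The second is deterministic: every endpoint $y$ has $|y_j|\le n(2\hat r_j)^{1/d_j}$, so $N(\hat r)\le Cn^d\prod_j\hat r_j$. Their geometric mean with weights $\mu$ and $1-\mu$ gives
\[
N(\hat r)\le Cn^{d+1}\exp\big(\|\tilde\theta\|f(n)-\mu c_1An^{\beta/2}\big)\prod_j\hat r_j^{\,1-\tilde\theta_j}.
\]
Since $\tilde\theta_j\ge1+\eps$ and $\sum_{k\ge0}2^{-k\eps}\le2/\eps$,
\[
\sum_{\hat r}\prod_j\hat r_j^{\,1-\tilde\theta_j}\le(2/\eps)^m\prod_jr_j^{1-\tilde\theta_j}\le Cn^m\prod_jr_j^{1-\theta_j}.
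\]
Moreover $\tilde\theta\le(1+\eps)\theta$ and $f(n)\le An$, so
\[
\|\tilde\theta\|f(n)\le\|\theta\|f(n)+\eps_0\bar sA\le\|\theta\|f(n)+\frac{c_1A}{2\bar s}\,n^{\beta/2}.
\]
Combining the last three displays with $\mu\ge1/\bar s$, we obtain
\[
U_n(r)\le\Big[Cn^{d+m+1}\exp\Big(-\frac{c_1A}{2\bar s}\,n^{\beta/2}\Big)\Big]\,e^{\|\theta\|f(n)}\prod_jr_j^{1-\theta_j}.
\]
If $A$ is large, the bracket is at most $1$ for every $n\ge1$. This closes the induction.
\end{proof}

\subsection{Case II: $\kappa<1$}

Here we use a renormalization in the spirit of Berger \cite{Ber}, with a quadratic recursion of the kind used by Gou\'er\'e \cite{Gou}. The condition $\kappa<1$ allows us to choose rectangles that are unlikely to meet an edge longer than their sides.

\begin{proof}[Proof of the second inclusion in Theorem~\ref{thm:poly}(2)]
Fix $\delta>0$, and put $\rho_j':=\rho_j+\delta/\alpha_j$ and $\eta:=(1-\kappa)\delta>0$. Since $\sum_jd_j\rho_j'=V+\kappa\delta$ and $\alpha_i\rho_i\ge V$,
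\begin{equation}\label{eq:eta}
\sum_jd_j\rho_j'-\alpha_i\rho_i'\le-\eta\qquad\text{for every }i.
\end{equation}
Fix $M\ge8$ and $n_0\ge1$, and define
\[
n_k:=n_0M^k,\qquad t_k:=(M/4)^k,\qquad\|x\|_k:=\max_j|x_j|\,n_k^{-\rho_j'},\qquad\Gamma_k:=\{x\in\Z^d:\|x\|_k\le1\}.
\]
As $\rho_j'\ge1$, we have $\|x\|_k\ge M\|x\|_{k+1}$. Let $E_k(z)$ be the event that an open path with at most $t_k$ steps joins some $u\in z+\Gamma_k$ to some $u'$ with $\|u'-u\|_k>1$. Let $P_k:=\P(E_k(o))$.

Let $\Gamma_k^*:=\{x\in\Z^d:\|x\|_{k+1}\le2\}$. Let $G_k$ be the event that some open edge $\{u,u'\}$ has $u\in\Gamma_k^*$ and $\|u'-u\|_k>1$. There is a constant $C_M$, depending on $M$ and $\delta$ but not on $k$ or $n_0$, with two properties. First, $\Gamma_k^*$ is covered by at most $C_M$ translates of $\Gamma_k$. Second, by \eqref{eq:U} and \eqref{eq:eta}, $\P(G_k)\le C_Mn_k^{-\eta}$. In particular $P_0\le C_Mn_0^{-\eta}$, because $t_0=1$.

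Suppose that $E_{k+1}(o)$ occurs and $G_k$ does not. Take a self-avoiding path witnessing $E_{k+1}(o)$, stopped when its displacement first exceeds $1$ in the norm $\|\cdot\|_{k+1}$. All its vertices but the last lie in $\Gamma_k^*$. In the norm $\|\cdot\|_k$, each step has length at most $1$ and the total displacement exceeds $M$.

Cut the path into consecutive pieces, ending each piece when its displacement in $\|\cdot\|_k$ first exceeds $1$. Each complete piece has displacement at most $2$, so there are more than $(M-1)/2$ complete pieces. At least two of them have at most $t_k$ steps, since otherwise the path would have more than $\frac{M-3}2t_k\ge t_{k+1}$ steps. These two pieces are edge-disjoint and start in $\Gamma_k^*$. The BK inequality gives
\[
P_{k+1}\le C_M^2P_k^2+C_Mn_k^{-\eta}.
\]
Choose $n_0$ with $4C_M^3M^{2\eta}n_0^{-\eta}\le1$. By induction, $P_k\le2C_MM^\eta n_k^{-\eta}$ for all $k$. Hence almost surely $\cB(t_k)\subseteq\Gamma_k$ for all large $k$.

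Given $n$, the least $k$ with $t_k\ge n$ satisfies $n_k=O(n^{\log M/\log(M/4)})$. Taking $\delta$ small and $M$ large completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Arbitrary Spectral Measures}\label{sec:stable}

This section proves Theorem~\ref{thm:stable}. The remaining ingredient is the following upper bound.

\begin{proposition}\label{prop:stable}
If $p$ is of $\alpha$-stable type with $\alpha<d$, then $\E D(o,x)\le C(\log|x|)^{\Delta_d}$ for all $|x|\ge2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:stable} using Proposition~\ref{prop:stable}]
A kernel of $\alpha$-stable type satisfies \eqref{eq:U} with a single block, for which $\kappa=d/\alpha$. The lower bounds therefore follow from Proposition~\ref{prop:lower} and Theorem~\ref{thm:poly}(1).

If $m$ divides $d$, split $\R^d$ into $m$ coordinate blocks of dimension $d/m$. Let $\sigma$ be the sum of the uniform measures on their unit spheres. The resulting kernel satisfies \eqref{eq:L} and \eqref{eq:U} with all $\alpha_i=\alpha$, and Theorem~\ref{thm:polylog} gives the exponent $\Delta_m$.
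\end{proof}

For a general $\sigma$ there may be no direction that carries positive mass, so we cannot correct one coordinate at a time. Instead we find $d$ edges at once, by a second moment argument.

Choose $d$ linearly independent points in the support of $\sigma$. They have neighborhoods $O_1,\dots,O_d$ in the sphere such that, for some $C_0\ge1$,
\begin{equation}\label{eq:indep}
\max_i|t_i|\le C_0\Big|\sum_it_i\omega_i\Big|\qquad\text{for all }\omega_i\in O_i\text{ and }t\in\R^d.
\end{equation}
Let $\xi_i:=t_i\omega_i$, where $\omega_i$ has law $\sigma(\,\cdot\mid O_i)$, $t_i$ is uniform on $[-2C_0,2C_0]$, and all these variables are independent. Comparing radial densities and using the symmetry of $\sigma$, we see that
\begin{equation}\label{eq:dominate}
\operatorname{law}(R\xi_i)\le CR^\alpha\nu\qquad\text{for all }R>0.
\end{equation}

Let $\ell\ge1$ be an integer, $R\ge\ell$ and $M:=R/\ell$. An \textbf{$(R,\ell)$-trial} consists of $d$ independent Poisson processes on $\Z^d\times\R^d$. The $i$-th has intensity $M\ell^{-d}\,\#\otimes\operatorname{law}(R\xi_i)$, where $\#$ is counting measure. A point $(x,z)$ represents the edge from $x$ to $x+[z]$.

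\begin{lemma}\label{lem:trial}
There is $c>0$, not depending on $R$ or $\ell$, such that the following holds for every $y\in\Lambda_R$. With probability at least $c$, an $(R,\ell)$-trial contains edges from $x^i$ to $y^i$, $1\le i\le d$, such that
\[
|x^{i+1}-y^i|\le(d+2)\ell\quad\text{for }0\le i\le d,\qquad\text{where }y^0:=o\text{ and }x^{d+1}:=y.
\]
\end{lemma}

\begin{proof}
Let $\pi_i(u):=M\,\P([M\xi_i]=u)$ for $u\in\Z^d$. We first show that
\begin{align}
\sup_u\,(\pi_a*\dots*\pi_b)(u)&\le C\qquad(1\le a\le b\le d),\label{eq:convup}\\
\sum_{u:\,|u-y/\ell|\le d}(\pi_1*\dots*\pi_d)(u)&\ge c.\label{eq:convlow}
\end{align}
Condition on $\omega_1,\dots,\omega_d$. If $\sum_{i=a}^b[M\xi_i]=u$, then $|M\sum_{i=a}^bt_i\omega_i-u|\le d/2$. By \eqref{eq:indep}, this confines $(t_a,\dots,t_b)$ to a set of diameter at most $C_0d/M$, which proves \eqref{eq:convup}. Next, write $y/R=\sum_it_i^*\omega_i$, so that $|t_i^*|\le C_0$. With probability at least $cM^{-d}$ we have $|t_i-t_i^*|\le1/(2dM)$ for all $i$, and then $|\sum_i[M\xi_i]-y/\ell|\le d$. This proves \eqref{eq:convlow}.

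Call a pair $(u,u')\in\Z^d\times\Z^d$ \emph{$i$-open} if the $i$-th process has a point $(x,z)$ with $x\in\ell u+[0,\ell)^d$ and $[z/\ell]=u'-u$. These events are independent for distinct triples $(i,u,u')$. Their probabilities are $1-e^{-\pi_i(u'-u)}\asymp\pi_i(u'-u)$, since $\pi_i\le C$. Let $Z$ count the sequences $o=u^0,u^1,\dots,u^d$ such that $|u^d-y/\ell|\le d$ and $(u^{i-1},u^i)$ is $i$-open for every $i$. By \eqref{eq:convlow}, $\E Z\ge c$.

Condition on one given sequence being counted by $Z$. Classify a second sequence by its last point and by the set $S$ of indices $i$ at which the two sequences use the same pair. There are boundedly many classes. Within a class, each maximal interval $\{a,\dots,b\}$ of indices outside $S$ corresponds to a segment of the second sequence with prescribed endpoints. Summing over that segment contributes a factor of at most $C$, by \eqref{eq:convup}. The conditional mean of $Z$ is therefore at most $C$. It follows that $\E Z^2\le C\,\E Z$, and $\P(Z>0)\ge(\E Z)^2/\E Z^2\ge c$.

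If $Z>0$, the corresponding edges satisfy $|x^i-\ell u^{i-1}|\le\ell$ and $|y^i-\ell u^i|\le2\ell$. Together with $u^0=o$ and $|\ell u^d-y|\le d\ell$, this gives the stated bounds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Let $\mathcal P_1,\mathcal P_2,\dots$ be independent Poisson processes on $\Z^d\times\R^d$, where $\mathcal P_k$ has intensity $ck^{-2}\,\#\otimes\nu$. Consider the graph formed by the edges they represent and the nearest-neighbor edges, with loops ignored. If $c$ is small, this graph is stochastically dominated by the percolation graph. Let $D_k$ be the distance that uses only nearest-neighbor edges and the edges of $\mathcal P_1,\dots,\mathcal P_k$. Put
\[
\gamma:=\frac{1+\alpha}{d+1}<1,\qquad R_k:=\exp\big(\gamma^{-k}+\gamma^{-k/2}\big),\qquad e_k:=\max_{|y|\le R_k}\E D_k(o,y).
\]

Let $k$ be large and $\ell:=\lfloor R_{k-1}/(d+2)\rfloor$. By \eqref{eq:dominate}, the total intensity of an $(R_k,\ell)$-trial is at most $CR_k^{1+\alpha}\ell^{-(d+1)}\,\#\otimes\nu$. By Poisson thinning, $\mathcal P_k$ contains $N_k$ independent trials, where
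\[
N_k=\Big\lfloor ck^{-2}\frac{R_{k-1}^{d+1}}{R_k^{1+\alpha}}\Big\rfloor=\Big\lfloor ck^{-2}\exp\big((d+1)(\sqrt\gamma-\gamma)\gamma^{-k/2}\big)\Big\rfloor .
\]

Fix $|y|\le R_k$ and condition on $\mathcal P_k$. If the event of Lemma~\ref{lem:trial} occurs in some trial, we obtain $d$ edges and $d+1$ gaps, each of length at most $R_{k-1}$. We fill the gaps using $D_{k-1}$, which is independent of $\mathcal P_k$. If it occurs in no trial, we use a nearest-neighbor path. Thus, for all large $k$,
\[
e_k\le(d+1)e_{k-1}+d+dR_ke^{-cN_k}\le(d+1)e_{k-1}+d+1 .
\]
It follows that $e_k\le C(d+1)^k=C\gamma^{-k\Delta_d}$. Finally, for $|x|\ge2$, the least $k\ge1$ with $R_k\ge|x|$ satisfies $\gamma^{-k}\le C\log|x|$, and $\E D(o,x)\le e_k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} R.~F. Bass and Z.-Q. Chen. Systems of equations driven by stable processes. \emph{Probab. Theory Related Fields} 134 (2006).

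\bibitem{Bau1} J. B\"aumler. Distances in $1/\|x-y\|^{2d}$ percolation models for all dimensions. arXiv:2208.04800.

\bibitem{Bau2} J. B\"aumler. Continuity of the critical value and a shape theorem for long-range percolation. arXiv:2312.04099.

\bibitem{BB} I. Benjamini and N. Berger. The diameter of long-range percolation clusters on finite cycles. \emph{Random Structures Algorithms} 19 (2001).

\bibitem{BKineq} J. van den Berg and H. Kesten. Inequalities with applications to percolation and reliability. \emph{J. Appl. Probab.} 22 (1985).

\bibitem{Ber} N. Berger. A lower bound for the chemical distance in sparse long-range percolation models. arXiv:math/0409021.

\bibitem{Bis04} M. Biskup. On the scaling of the chemical distance in long-range percolation models. \emph{Ann. Probab.} 32 (2004).

\bibitem{Bis11} M. Biskup. Graph diameter in long-range percolation. \emph{Random Structures Algorithms} 39 (2011).

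\bibitem{BK} M. Biskup and A. Krieger. Arithmetic oscillations of the chemical distance in long-range percolation on $\Z^d$. arXiv:2112.12365.

\bibitem{BL} M. Biskup and J. Lin. Sharp asymptotic for the chemical distance in long-range percolation. \emph{Random Structures Algorithms} 55 (2019).

\bibitem{CL} A.~M. Campos and B.~N.~B. de Lima. Truncation of long-range percolation model with square non-summable interactions. arXiv:2009.13671.

\bibitem{CD} S. Chatterjee and P.~S. Dey. Multiple phase transitions in long-range first-passage percolation on square lattices. \emph{Comm. Pure Appl. Math.} 69 (2016).

\bibitem{CDK} S. Chatterjee, P.~S. Dey and D. Kim. Inhomogeneous long-range first-passage percolation in a random vertex environment. arXiv:2609.20422.

\bibitem{DS} J. Ding and A. Sly. Distances in critical long range percolation. arXiv:1303.3995.

\bibitem{ELV} A.~C.~D. van Enter, B.~N.~B. de Lima and D. Valesin. Truncated long-range percolation on oriented graphs. arXiv:1509.02042.

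\bibitem{Gou} J.-B. Gou\'er\'e. Subcritical regimes in the Poisson Boolean model of continuum percolation. \emph{Ann. Probab.} 36 (2008).

\bibitem{KKK} M. Kassmann, K.-Y. Kim and T. Kumagai. Heat kernel bounds for nonlocal operators with singular kernels. arXiv:1910.04242.

\bibitem{SSV} V. Sidoravicius, D. Surgailis and M.~E. Vares. On the truncated anisotropic long-range percolation on $\Z^2$. \emph{Stochastic Process. Appl.} 81 (1999).

\bibitem{Tra} P. Trapman. The growth of the infinite long-range percolation cluster. \emph{Ann. Probab.} 38 (2010).

\end{thebibliography}

\end{document}
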